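\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4,amsmath,amssymb,amscd,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{rems}{Remarks}

\newcommand{\g}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\reg}{{\rm reg}}
\newcommand{\rss}{{\rm rss}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Rationality and factoriality of the Zassenhaus variety]
{A direct proof that the Zassenhaus variety\\ is rational and factorial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ be the centre of the enveloping algebra of $\g={\rm Lie}(G)$, where $G$ is
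connected reductive in characteristic $p>0$. Under the standard hypotheses on $G$,
Tange proved that $\Frac(Z)$ is equivariantly isomorphic to $k(\g^*)$, with a twisted
action, and that $Z$ has unique factorisation. We give a short proof of both theorems
which needs no prior description of $Z$. The Harish-Chandra projection embeds $Z$ in
$k(\g^*)$, and a comparison of degrees identifies the image. The proof works for every
$G$ if $p$ is odd, and for every $G$ with simply connected derived group if $p=2$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a connected reductive group over an algebraically closed field $k$ of
characteristic $p>0$, with Lie algebra $\g$. The enveloping algebra $U=U(\g)$ is finite
over its centre $Z$. The central characters of the simple $\g$-modules form the
\emph{Zassenhaus variety} $\cZ={\rm Maxspec}(Z)$. This note is about the following two
statements, conjectured by Alev and by Braun and Hajarnavis \cite{BH} respectively.
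\begin{enumerate}[(A)]
\item The variety $\cZ$ is rational.
\item The ring $Z$ has unique factorisation.
\end{enumerate}
After the work of Premet and Tange \cite{PT} in type $A$, both were proved by Tange
\cite[Thms.~1 and 2]{Ta} under the \emph{standard hypotheses}: the derived group of $G$
is simply connected, $p$ is good, and $\g$ carries a nondegenerate $G$-invariant bilinear
form. His version of (A) is an equivariant isomorphism between explicit open subsets of
$\cZ$ and $\g^*$. It is an ingredient in Premet's counterexamples to the
Gelfand--Kirillov conjecture \cite{Pr}.

Tange's starting point is Veldkamp's theorem \cite{Ve}, which presents $Z$ as a tensor
product of $U^G$ and the $p$-centre $Z_p$. To obtain it under the standard hypotheses he
uses an equivariant splitting of the PBW filtration, the Harish-Chandra isomorphism,
Demazure's theorem on Weyl group invariants, the differential criterion for regularity and
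a theorem of Skryabin. For (B) he also needs that $\gr(Z)=S(\g)^\g$ and that this ring has
unique factorisation. The recent extension of (A) to finite $W$-algebras by Shu and Zeng
\cite{SZ} also rests on Veldkamp's theorem.

We prove both of Tange's theorems without any of these results. Given $z\in Z$, apply the
Harish-Chandra projection to all the $G$-translates of $z$. This produces a function on
$G/T\times\ft^*$, where $T$ is a maximal torus with Lie algebra $\ft$. The function is
invariant under the Weyl group, so it is a rational function $\theta(z)$ on $\g^*$. The
field $k(\g^*)$ has degree $p^{\dim T}$ over $\Frac(\theta(Z_p))$, whereas $\Frac(Z)$ has
at least this degree over $\Frac(Z_p)$. So $\theta$ is birational, and the normality of
$Z$ determines its image. This gives (A), and it also supplies the central elements needed
for (B). Good primes and invariant forms play no role.

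Several ingredients are taken from \cite{Ta}. These are the star action, the
Artin--Schreier covering of $G/T\times\ft^*_\reg$ (suggested there by Krylyuk's work
\cite{Kr}), and the plan of deducing (B) from (A) by Nagata's lemma and the leading terms
of products over Weyl group orbits. Combining normality with a count of degrees is a
familiar device in proofs of Veldkamp-type theorems, see e.g.\ \cite{Ti}. The
simplification comes from defining $\theta$ on all of $Z$ at once, and from testing
primality in $U$ rather than in $\gr(Z)$.

Section~\ref{s.prelim} contains two classical lemmas. We include their proofs, so that the
whole argument depends only on textbook facts. Statement (A) is proved in
Section~\ref{s.rat} and statement (B) in Section~\ref{s.ufd}.

\section{Preliminaries}\label{s.prelim}

Give $G$ an $\Fp$-structure with a split maximal torus $T$. We write $\Fr$ for the
resulting Frobenius maps of $G$, $\g$ and $\g^*$. They are bijective, and
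$\Fr(g\cdot x)=\Fr(g)\cdot\Fr(x)$ for $x$ in $\g$ or $\g^*$. Let $W=N_G(T)/T$ and let
$\Sigma$ be the root system. A choice of positive roots gives
$\g=\fu^-\oplus\ft\oplus\fu^+$. Put $r=\dim\ft$ and $N=\dim\fu^+$. For $\alpha\in\Sigma$
let $h_\alpha=d\alpha^\vee(1)\in\ft(\Fp)$, and choose root vectors $e_\alpha\in\g(\Fp)$
with $[e_\alpha,e_{-\alpha}]=h_\alpha$. We have $e_\alpha^{[p]}=0$, and $h^{[p]}=h$ for
$h\in\ft(\Fp)$.

We regard $\ft^*$ as the space of functionals on $\g$ that kill $\fu^-+\fu^+$. Restriction
of functions is a graded homomorphism
$$\Phi:S(\g)=k[\g^*]\longrightarrow k[\ft^*]=S(\ft).$$
For $0\ne u\in U$, let $\gr(u)\in S(\g)$ be the leading term of $u$ for the PBW
filtration. Leading terms are multiplicative, and $U$ has no zero divisors.

\subsection{The hypothesis}
Our only assumption on $G$ is the following.
\begin{enumerate}
\item[(H)] There is $\rho\in\ft^*(\Fp)$ with $\rho(h_\alpha)=1$ for every simple root
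$\alpha$.
\end{enumerate}
If the derived group is simply connected, one can take the differential of a character of
$T$ that pairs to $1$ with each simple coroot. So the standard hypotheses imply (H). If
$p$ is odd, one can take $\frac12\sum_{\alpha>0}d\alpha$ for any $G$. We fix $\rho$. Since
every root is conjugate to a simple root, all the $h_\alpha$ are nonzero.

\subsection{The $p$-centre and the star action}\label{ss.pcentre}
The map $x\mapsto x^p-x^{[p]}$ from $\g$ to $Z$ is $p$-semilinear and $G$-equivariant. Its
image generates the \emph{$p$-centre} $Z_p$. By the PBW theorem, $U$ is free of rank
$p^{r+2N}$ over $Z_p$, and there is an isomorphism of $k$-algebras
$$\eta:S(\g)\to Z_p,\qquad \eta(\Fr(x))=x^p-x^{[p]}\quad(x\in\g);$$
see \cite[Sect.~2]{J2}. In particular $Z$ is a finitely generated domain, finite over
$Z_p$. The \emph{$p$-character} of a point of $\cZ$, or of a simple module, is the
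$\chi\in\g^*$ for which each $x^p-x^{[p]}$ takes the value $\chi(x)^p$. Equivalently,
$\eta(f)$ takes the value $f(\Fr(\chi))$ for every $f\in S(\g)$.

A rational $G$-module on which $\g$ acts by zero is the pull-back along $\Fr$ of a unique
rational $G$-module \cite[I.9.5, I.9.6]{J1}. Applied to $Z$, this gives a rational action
by algebra automorphisms, the \emph{star action} of \cite{Ta}, characterised by
$$\Fr(g)\star z=g\cdot z\qquad(g\in G,\ z\in Z).$$
Since $g\cdot\eta(\Fr(x))=\eta(\Fr(g)\cdot\Fr(x))$ for $x\in\g$, we have
\begin{equation}\label{e.star}
g\star\eta(f)=\eta(g\cdot f)\qquad(g\in G,\ f\in S(\g)).
\end{equation}

\subsection{Regular semisimple functionals}
Put $H_0=\prod_{\alpha\in\Sigma}h_\alpha\in S(\ft)^W$. Let $\ft^*_\reg\subseteq\ft^*$ be
the open set where $H_0\ne0$, and let $\g^*_\rss=G\cdot\ft^*_\reg$. The group $W$ acts
freely on $G/T\times\ft^*$ by $w(gT,\lambda)=(gw^{-1}T,w\lambda)$. Define
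$$\pi:G/T\times\ft^*_\reg\to\g^*,\quad(gT,\lambda)\mapsto g\cdot\lambda,
\qquad V=\{\chi\in\g^*\mid\chi(\fu^+)=0\}.$$
The next lemma goes back to \cite[II.3.17$'$]{SS} and \cite[Sect.~3]{KW}.

\begin{lem}\label{l.geom}\
\begin{enumerate}[{\rm(i)}]
\item $\g^*_\rss$ is open in $\g^*$, and $\pi$ identifies it with
$(G/T\times\ft^*_\reg)/W$.
\item $G\cdot V=\g^*$.
\item $\Phi$ restricts to an isomorphism $S(\g)^G\to S(\ft)^W$. We denote its inverse by
$\Phi^{-1}$.
\item $\g^*_\rss=\{\chi\in\g^*\mid F_0(\chi)\ne0\}$, where $F_0=\Phi^{-1}(H_0)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i). Let $\lambda\in\ft^*_\reg$. The functional $e_\alpha\cdot\lambda$ has the value
$-\lambda(h_\alpha)\ne0$ on $e_{-\alpha}$, and it kills $\ft$ and the other root vectors.
So the $e_\alpha\cdot\lambda$ form a basis of a complement to $\ft^*$ in $\g^*$. Hence
$\pi$ is \'etale, and in particular open. It also follows that $T$ is the identity
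component of the stabiliser of $\lambda$. An element of $G$ that moves $\lambda$ into
$\ft^*_\reg$ must therefore normalise $T$, so the fibres of $\pi$ are the $W$-orbits. The
induced map from the quotient to the smooth variety $\g^*_\rss$ is bijective and separable.
By Zariski's Main Theorem it is an isomorphism.

(ii). Let $B\supseteq T$ be the Borel subgroup of the positive roots. The variety
$X=G\times^BV$ is irreducible of dimension $\dim\g$, and the map $X\to\g^*$,
$[g,\chi]\mapsto g\cdot\chi$, is proper. Its image is closed and contains $\g^*_\rss$.

(iii). Injectivity follows from the density of $\g^*_\rss$. Given $f\in S(\ft)^W$, part
(i) provides a $G$-invariant regular function $\tilde f$ on $\g^*_\rss$ with
$\tilde f(g\cdot\lambda)=f(\lambda)$. The points $[g,\lambda]$ with
$\lambda\in\ft^*_\reg$ are dense in $X$, by dimension. So the pull-back of $\tilde f$ to
$X$ is the regular function $[g,\chi]\mapsto f(\chi|_\ft)$. By properness $k[X]$ is finite
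over $S(\g)$. Thus $\tilde f\in k(\g^*)$ is integral over $S(\g)$, and so lies in $S(\g)$.

(iv). Clearly $F_0$ has no zero on $\g^*_\rss$. Conversely, let $F_0(\chi)\ne0$. By (ii)
we may assume $\chi\in V$. A strictly dominant cocharacter of $T$ contracts $\chi$ to
$\lambda=\chi|_\ft\in\ft^*$, so $H_0(\lambda)=F_0(\chi)\ne0$. The $G$-stable open set
$\g^*_\rss$ therefore meets the closure of $G\cdot\chi$, and hence contains $\chi$.
\end{proof}

Let $\cZ_\rss$ be the set of points of $\cZ$ whose $p$-character lies in $\g^*_\rss$. The
map $\Fr$ permutes $\ft^*_\reg$, and hence $\g^*_\rss$. By (iv) and
Subsection~\ref{ss.pcentre}, $\cZ_\rss$ is a principal open set with
\begin{equation}\label{e.delta}
k[\cZ_\rss]=Z[\delta^{-1}],\qquad\delta=\eta(F_0).
\end{equation}

\subsection{The centre as an extension of the $p$-centre}
Put $K=\Frac(Z)$ and $K_p=\Frac(Z_p)$. The following lemma combines results of Zassenhaus
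\cite{Za} with Rudakov's bound for the dimensions of simple modules \cite{Ru}; see also
\cite{KW}.

\begin{lem}\label{l.centre}
The domain $Z$ is integrally closed, and $[K:K_p]\ge p^r$.
\end{lem}

\begin{proof}
The domain $D=U\otimes_{Z_p}K_p$ has finite dimension over $K_p$, so it is a division
algebra. Its centre is $K$.

Let $q\in K$ be integral over $Z$. Then the subring $U[q]$ of $D$ satisfies
$cU[q]\subseteq U$ for some nonzero $c\in Z$. If $U[q]\ne U$, choose
$x\in U[q]\setminus U$ such that $a=cx$ has least degree. From $a^j=c^{j-1}(cx^j)$ we see
that $\gr(c)^{j-1}$ divides $\gr(a)^j$ for all $j\geq1$. By unique factorisation in
$S(\g)$, $\gr(c)$ divides $\gr(a)$. So for some $u\in U$ the element $a-cu=c(x-u)$ has
smaller degree than $a$, a contradiction. Hence $q\in U\cap K=Z$.

Write $[D:K]=m^2$. As $m^2[K:K_p]=p^{r+2N}$, it remains to show that $m\le p^N$. After
inverting one nonzero element of $Z$, the $Z$-module $U$ becomes free of rank $m^2$ and
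the map $U\otimes_ZU^{\rm op}\to\End_Z(U)$ becomes bijective, because both statements hold
over $K$. Reduction modulo a maximal ideal then gives a quotient of $U$ which is a simple
$k$-algebra of dimension $m^2$. So $U$ has a simple module $L$ of dimension $m$.

By Lemma~\ref{l.geom}(ii), we may twist $L$ by an element of $G$ so that its $p$-character
kills $\fu^+$. Then $x^p$ acts as $x^{[p]}$ for $x\in\fu^+$, so $\fu^+$ acts by nilpotent
operators. By Engel's theorem there is a $\ft$-eigenvector $v\in L$ killed by $\fu^+$.
Thus $L=U(\fu^-)v$. As each $e_\alpha^p$ acts by a scalar, the PBW theorem gives
$m\le p^N$.
\end{proof}

\section{Rationality}\label{s.rat}

Let $\Psi:U\to U(\ft)=S(\ft)$ be the projection with kernel $J=\fu^-U+U\fu^+$. Define
$\psi:Z\to S(\ft)$ by
$$\psi(z)(\lambda)=\Psi(z)(\lambda-\rho)\qquad(\lambda\in\ft^*).$$
This map is usually considered on $U^G$. A variant of the usual Verma module argument
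(cf.\ \cite[Sect.~9]{J2}) shows that it behaves well on all of $Z$.

\begin{lem}\label{l.HC}
The map $\psi$ is an algebra homomorphism. If $n\in N_G(T)$ represents $w\in W$, then
$\psi(n\star z)=\psi(n\cdot z)=w\psi(z)$ for all $z\in Z$.
\end{lem}

\begin{proof}
We have $JZ\subseteq J$ and $S(\ft)J\subseteq J$. So
$zz'\equiv\Psi(z)z'\equiv\Psi(z)\Psi(z')$ modulo $J$ for $z,z'\in Z$, which is the first
assertion.

Since $\Fr$ acts trivially on $W$, it suffices to prove $\psi(n\cdot z)=w\psi(z)$. This is
clear for $n\in T$, so we may assume that $w=s$ is the reflection in a simple root
$\alpha$. Both sides vanish if $z$ has nonzero $T$-weight, so we may also assume
$z\in Z^T$. Note that $u-\Psi(u)\in U\fu^+$ for every $u\in U^T$, by the PBW theorem.

Fix $\lambda\in\ft^*$. Let $M$ be the Verma module with highest weight $\lambda-\rho$,
which is free of rank one over $U(\fu^-)$. As $e_{-\alpha}^p$ is central,
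$\overline M=M/e_{-\alpha}^pM$ is a $U$-module. The element $z$ acts by
$\psi(z)(\lambda)$ on the highest weight vector $v$ of $\overline M$, and hence on all of
$\overline M$.

The vector $v'=e_{-\alpha}^{p-1}v\in\overline M$ is nonzero, has $\ft$-weight
$\lambda-\rho+d\alpha$, and is killed by $e_{-\alpha}$. It is also killed by the span
$\fm$ of the $e_\beta$ with $\beta>0$ and $\beta\ne\alpha$, because $\fm v=0$ and
$[e_{-\alpha},\fm]\subseteq\fm$. So $v'$ is killed by
$ke_{-\alpha}+\fm=n^{-1}\cdot\fu^+$. Applying $n^{-1}$ to
$n\cdot z-\Psi(n\cdot z)\in U\fu^+$ gives $z-s\Psi(n\cdot z)\in U(n^{-1}\cdot\fu^+)$.
Therefore $z$ acts on $v'$ by
$$\Psi(n\cdot z)\big(s(\lambda-\rho+d\alpha)\big)=\Psi(n\cdot z)(s\lambda-\rho)
=\psi(n\cdot z)(s\lambda),$$
where we used $s\rho=\rho-d\alpha$. Hence $\psi(n\cdot z)(s\lambda)=\psi(z)(\lambda)$.
\end{proof}

For $z\in Z$, the function $(g,\lambda)\mapsto\psi(g^{-1}\star z)(\lambda)$ on
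$G\times\ft^*$ is regular, since the star action is rational. By Lemma~\ref{l.HC} it
descends to a $W$-invariant function on $G/T\times\ft^*$. So Lemma~\ref{l.geom}(i) gives
an algebra homomorphism
$$\theta:Z\to k[\g^*_\rss],\qquad
\theta(z)(g\cdot\lambda)=\psi(g^{-1}\star z)(\lambda)
\quad(g\in G,\ \lambda\in\ft^*_\reg).$$
By construction $\theta(g\star z)=g\cdot\theta(z)$. For the ordinary action on $Z$ this
reads $\theta(g\cdot z)=\Fr(g)\cdot\theta(z)$. Put
$$H=\prod_{\alpha\in\Sigma}(h_\alpha^p-h_\alpha),\qquad F=\Phi^{-1}(H),\qquad
O=\{\chi\in\g^*\mid F(\chi)\ne0\}.$$
Since $H_0$ divides $H$ in $S(\ft)^W$, we have $O\subseteq\g^*_\rss$.

\begin{thm}\label{t.rat}
The map $\theta$ induces a $G$-equivariant isomorphism from $O$ onto $\cZ_\rss$, the
latter carrying the star action. In particular it gives an equivariant isomorphism
$\Frac(Z)\cong k(\g^*)$, and $\cZ$ is rational.
\end{thm}

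\begin{proof}
Let $\xi:\ft^*\to\ft^*$ be the Artin--Schreier map $\lambda\mapsto\Fr(\lambda)-\lambda$.
In coordinates defined over $\Fp$ it is $(\lambda_i)\mapsto(\lambda_i^p-\lambda_i)$. It is
$W$-equivariant, finite and surjective of degree $p^r$, and $\xi^*(H_0)=H$.

The homomorphisms $\psi\circ\eta$ and $\xi^*\circ\Phi$ from $S(\g)$ to $S(\ft)$ coincide.
Indeed, both kill every $e_\alpha$, and both send $h\in\ft(\Fp)$ to $h^p-h$, since
$\rho(h)\in\Fp$. Together with \eqref{e.star} this gives
\begin{equation}\label{e.AS}
\theta(\eta(f))(g\cdot\lambda)=f(g\cdot\xi(\lambda))\qquad(f\in S(\g)).
\end{equation}
In particular $\theta(\delta)=F$, so $\theta$ extends to a map $Z[\delta^{-1}]\to k[O]$.
We have $\pi^{-1}(O)=G/T\times\xi^{-1}(\ft^*_\reg)$, and \eqref{e.AS} says that the
following square commutes.
$$
\begin{CD}
Z_p[\delta^{-1}] @>{\theta}>> k[O]\\
@V{\pi^*\circ\,\eta^{-1}}VV @VV{\pi^*}V\\
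k[G/T\times\ft^*_\reg] @>{({\rm id}\times\xi)^*}>> k[G/T\times\xi^{-1}(\ft^*_\reg)]
\end{CD}
$$
By Lemma~\ref{l.geom}, the vertical arrows are finite extensions of domains of degree
$|W|$. The lower arrow is a finite extension of degree $p^r$. So the upper arrow is
injective and is also a finite extension of degree $p^r$.

The domain $Z[\delta^{-1}]$ is integral over $Z_p[\delta^{-1}]$, so each of its nonzero
ideals contains a nonzero element of $Z_p[\delta^{-1}]$. Hence $\theta$ is injective on
$Z[\delta^{-1}]$, and we may write
$$Z_p[\delta^{-1}]\subseteq Z[\delta^{-1}]\subseteq k[O].$$
By Lemma~\ref{l.centre} we have $[K:K_p]\ge p^r=[k(O):K_p]$, so $K=k(O)$. By the same
lemma $Z[\delta^{-1}]$ is integrally closed. Since $k[O]$ is integral over it, the two
rings are equal. In view of \eqref{e.delta}, this is the theorem.
\end{proof}

As a by-product we obtain the existence part of the Harish-Chandra isomorphism of Kac and
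Weisfeiler \cite{KW}, in the form needed below.

\begin{cor}
For each $f\in S(\ft)^W$ there is a unique $z_f\in Z$ with $\theta(z_f)=\Phi^{-1}(f)$. The
map $f\mapsto z_f$ is an algebra homomorphism, and $z_H=\delta$. If $f\ne0$ has top
homogeneous component $\bar f$, then $\gr(z_f)=\Phi^{-1}(\bar f)$.
\end{cor}

\begin{proof}
By Theorem~\ref{t.rat} and Lemma~\ref{l.centre}, $\theta(Z)$ is integrally closed in
$k(\g^*)$. By \eqref{e.AS} it contains $\Phi^{-1}(\xi^*f')=\theta(\eta(\Phi^{-1}(f')))$
for all $f'\in S(\ft)^W$. As $S(\ft)$ is integral over $\xi^*(S(\ft)^W)$, it follows that
$\Phi^{-1}(f)\in\theta(Z)$. The first two sentences of the corollary now follow, because
$\theta$ is injective and $\theta(\delta)=F$.

Since $\theta$ is injective and equivariant, $z_f$ is $G$-invariant. Evaluating
$\theta(z_f)$ on $\ft^*_\reg$ gives $\psi(z_f)=f$. Let $f\ne0$ and let $d$ be the degree
of $z_f$. By the PBW theorem $\psi(z_f)$ has degree at most $d$, and its component of
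degree $d$ is $\Phi(\gr(z_f))$. This component is nonzero by Lemma~\ref{l.geom}(iii),
because $0\ne\gr(z_f)\in S(\g)^G$. So it equals $\bar f$.
\end{proof}

\begin{rems}
1.\ Formula \eqref{e.AS} corresponds to the first component of the morphism
$\g^*\to\cZ$ in \cite[Sect.~2, Rem.~4]{Ta}, which was suggested by Bezrukavnikov.\\
2.\ Let $G={\rm SL}_2$ and $p>2$, let $e,h,f$ be the usual basis of $\g$, and put
$c=h^2+4ef\in S(\g)$. Then $\theta$ sends the Casimir element $4fe+(h+1)^2$ to $c$, and it
sends $\eta(x)$ to $(c^{(p-1)/2}-1)x$ for $x\in\g$. This recovers the coordinates in
\cite[Sect.~2, Rem.~3]{Ta}.\\
3.\ Hypothesis (H) does not imply Veldkamp's theorem. It holds for ${\rm SL}_n$ with
$p\mid n$, where Braun \cite{Br} has shown that Veldkamp's description of $Z$ fails in
general.
\end{rems}

\section{Unique Factorisation}\label{s.ufd}

We use Nagata's lemma \cite[Thm.~20.2]{Ma}: a noetherian domain is a unique factorisation
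domain if it becomes one after inverting a set of prime elements. The next lemma provides
the leading terms of the prime factors of $\delta$.

\begin{lem}\label{l.irr}
Let $\Omega\subseteq\ft$ be a $W$-orbit in the set $\{h_\alpha\mid\alpha\in\Sigma\}$, and
put $P=\prod_{h\in\Omega}h$. Then $\Phi^{-1}(P)$ is irreducible in $S(\g)$.
\end{lem}

\begin{proof}
Let $Q$ be an irreducible factor of $\Phi^{-1}(P)$. It is homogeneous, and $R=\Phi(Q)$
divides $P$. So $R$ is nonzero and has the same degree as $Q$. It suffices to show that
$P$ divides $R$.

As $G$ is connected, it acts on $Q$ by a character. Since $T$ fixes $\ft^*$ pointwise and
$R\neq0$, this character is trivial on $T$, and therefore on $G$. Thus $R$ is a
nonconstant $W$-invariant divisor of $P$, and so it is divisible by every $h\in\Omega$. If
$p=2$ we are done, because distinct nonzero vectors of $\ft(\mathbb F_2)$ are not
proportional.

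Let $p$ be odd and $h_\alpha\in\Omega$. The reflection $s_\alpha$ changes the sign of
$R/h_\alpha$ and fixes the hyperplane $h_\alpha=0$ pointwise. So $h_\alpha^2$ divides $R$.
It remains to see that $\Omega$ contains no multiples of $h_\alpha$ other than
$\pm h_\alpha$. Suppose $h_\beta=ch_\alpha$ with $\beta\in W\alpha$. As $\alpha$ and
$\beta$ have the same length,
$\langle\alpha,\beta^\vee\rangle=\langle\beta,\alpha^\vee\rangle$. Hence
$2c=d\alpha(h_\beta)=d\beta(h_\alpha)=2c^{-1}$, and $c=\pm1$.
\end{proof}

\begin{thm}\label{t.ufd}
$Z$ is a unique factorisation domain.
\end{thm}

\begin{proof}
By Theorem~\ref{t.rat}, $Z[\delta^{-1}]\cong S(\g)[F^{-1}]$ has unique factorisation. By
Nagata's lemma we only have to write $\delta=z_H$ as a product of prime elements. Now
$H=\prod_{\alpha\in\Sigma}\prod_{a\in\Fp}(h_\alpha-a)$. As $\alpha$ runs through a
$W$-orbit of roots, $h_\alpha$ runs through an orbit $\Omega$ as in Lemma~\ref{l.irr},
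taking each value equally often. So $H$ is a product of invariants of the form
$$f=\prod_{h\in\Omega}(h-a),\qquad a\in\Fp,$$
and $\delta$ is the product of the corresponding elements $z=z_f$.

For such a $z$, the leading term $\gr(z)$ is irreducible in $S(\g)$, by the corollary to
Theorem~\ref{t.rat} and Lemma~\ref{l.irr}. So $\gr(U/zU)=S(\g)/(\gr(z))$ is a domain, and
hence so is $U/zU$. Moreover $zU\cap Z=zZ$: if $zu$ is central then so is $u$, because $U$
has no zero divisors. Thus $Z/zZ$ is a subring of the domain $U/zU$, and $z$ is prime in
$Z$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Br} A.~Braun, \emph{The center of the enveloping algebra of the $p$-Lie algebras
$\mathfrak{sl}_n$, $\mathfrak{pgl}_n$, $\mathfrak{psl}_n$, when $p$ divides $n$},
J.~Algebra \textbf{504} (2018), 217--290.

\bibitem{BH} A.~Braun and C.~R.~Hajarnavis, \emph{Smooth polynomial identity algebras with
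almost factorial centers}, J.~Algebra \textbf{299} (2006), 124--150.

\bibitem{J1} J.~C.~Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer.
Math. Soc., 2003.

\bibitem{J2} J.~C.~Jantzen, \emph{Representations of Lie algebras in prime
characteristic}, in: Representation theories and algebraic geometry (Montreal, 1997),
Kluwer, 1998, 185--235.

\bibitem{KW} V.~Kac and B.~Weisfeiler, \emph{Coadjoint action of a semi-simple algebraic
group and the center of the enveloping algebra in characteristic $p$}, Indag. Math.
\textbf{38} (1976), 136--151.

\bibitem{Kr} Ya.~S.~Krylyuk, \emph{The Zassenhaus variety of a classical semisimple Lie
algebra in finite characteristic}, Math. USSR-Sb. \textbf{58} (1987), 477--490.

\bibitem{Ma} H.~Matsumura, \emph{Commutative ring theory}, Cambridge Univ. Press, 1986.

\bibitem{Pr} A.~Premet, \emph{Modular Lie algebras and the Gelfand--Kirillov conjecture},
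Invent. Math. \textbf{181} (2010), 395--420.

\bibitem{PT} A.~Premet and R.~Tange, \emph{Zassenhaus varieties of general linear Lie
algebras}, J.~Algebra \textbf{294} (2005), 177--195.

\bibitem{Ru} A.~N.~Rudakov, \emph{On representations of classical semisimple Lie algebras
of characteristic $p$}, Math. USSR-Izv. \textbf{4} (1970), 741--749.

\bibitem{SZ} B.~Shu and Y.~Zeng, \emph{On the Zassenhaus varieties of finite $W$-algebras
in prime characteristic}, arXiv:2603.06940.

\bibitem{SS} T.~A.~Springer and R.~Steinberg, \emph{Conjugacy classes}, in: Seminar on
algebraic groups and related finite groups, Lecture Notes in Math. \textbf{131}, Springer,
1970, 167--266.

\bibitem{Ta} R.~Tange, \emph{The Zassenhaus variety of a reductive Lie algebra in positive
characteristic}, Adv. Math. \textbf{224} (2010), 340--354; arXiv:0811.4568.

\bibitem{Ti} A.~Tikaradze, \emph{A generalization of Veldkamp's theorem for a class of Lie
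algebras}, arXiv:1907.03031.

\bibitem{Ve} F.~D.~Veldkamp, \emph{The center of the universal enveloping algebra of a Lie
algebra in characteristic $p$}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{5} (1972),
217--240.

\bibitem{Za} H.~Zassenhaus, \emph{The representations of Lie algebras of prime
characteristic}, Proc. Glasgow Math. Assoc. \textbf{2} (1954), 1--36.

\end{thebibliography}

\end{document}
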